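\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper, total={5.4in, 8.48in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}

\numberwithin{equation}{section}

\title[A determinantal model for Lins Neto's foliations]{A determinantal proof of the explicit model of Lins Neto's foliations of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lins Neto's foliations of degree four are quotients of linear foliations on the square of the equianharmonic elliptic curve. In 2026, Guillot, Mendes, Mendson and Puchuri expressed the quotient map in terms of Weierstrass functions. We give a short proof of their theorem, based on the observation that their map is the kernel of a \(3\times3\) matrix, the sum of a diagonal one and a circulant one. The formula for the map, its inverse and its effect on the foliations all come from the same three bilinear equations. Every calculation is done by hand.
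\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Poincar\'e Problem asks for a bound on the degree of a rational first integral of a foliation of the projective plane. Lins Neto showed in \cite{linsneto} that no such bound can be given in terms of the degree of the foliation and the analytic types of its singularities. His basic example is the family \(\F^4\) of the foliations \(\F^4_\alpha\) of \(\PP^2\) defined by the forms
\begin{multline}\label{eq:form}
\Omega_\alpha=(y^3-z^3)(yz-\alpha x^2)\,\dd x+(z^3-x^3)(xz-\alpha y^2)\,\dd y\\ +(x^3-y^3)(xy-\alpha z^2)\,\dd z.
\end{multline}
All of them leave invariant the nine lines of the \emph{dual Hesse configuration}, the zeros of
\[H=(x^3-y^3)(y^3-z^3)(z^3-x^3).\]

By the work of McQuillan \cite{mcquillan} and Guillot \cite{guillot}, Lins Neto's examples are quotients of linear foliations on an abelian surface \(E\times E\). For \(\F^4\), the geometric argument blows up nine points of \(E\times E\), divides by a group of order three and contracts twelve curves. It then recognizes the resulting surface as the plane, and appeals to the projective rigidity of the configuration (see \cite[Ex.~8.4]{brunella} and \cite{puchuri}; for the surfaces alone, see \cite[Prop.~3.1]{RU}, where the result is attributed to Comessatti). This yields no formula for the quotient map. The first one was given by Guillot, Mendes, Mendson and Puchuri, who based their study of the family on it.

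\begin{theorem}[{\cite[Thm.~1.1]{GMMP}}]\label{thm:main}
Let \(\omega\) be a primitive cubic root of unity, and put \(s=1+2\omega\). Let \(\wp\) be the Weierstrass function with \((\wp')^2=4\wp^3+1\), and \(E\) the quotient of \(\CC\) by its periods. Define \(\Phi=(\Phi_1:\Phi_2:\Phi_3)\colon E\times E\dashrightarrow\PP^2\) by
\begin{align*}
\Phi_1&=4\wp^2(u)\wp^3(v)+6\wp^2(v)\wp'(u)+4\wp^2(u)+6\wp^2(v),\\
\Phi_2&=2\wp(u)\bigl[2\wp(u)\wp^3(v)-s\wp(u)\wp'(v)-\wp(u)+s\wp(v)\wp'(v)-3\wp(v)\bigr],\\
\Phi_3&=\wp(u)\bigl[4\wp(u)\wp^3(v)+2s\wp(u)\wp'(v)-2\wp(u)+s\wp(v)\wp'(u)\wp'(v)\\
&\qquad\qquad+3\wp'(u)\wp(v)+s\wp(v)\wp'(v)+3\wp(v)\bigr].
\end{align*}
Then:
\begin{enumerate}
\item \(\Phi\) induces a birational map from the quotient of \(E\times E\) by \((u,v)\mapsto(\omega u,\omega v)\) to \(\PP^2\);
\item \(\Phi\) sends the foliation generated by \(\partial/\partial u+\lambda\,\partial/\partial v\) to \(\F^4_\alpha\), where \(\alpha=s\lambda+1\);
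\item every leaf of \(\F^4_\alpha\), apart from the nine lines \(H=0\), is parametrized by \(t\mapsto\Phi(t,\lambda t+v_0)\) for some \(v_0\in\CC\).
\end{enumerate}
\end{theorem}

The exception in the third item is implicit in \cite{GMMP}, where the rational leaves are set apart in the comment that follows the statement. It cannot be removed (Remark~\ref{rem:lines}).

The proof in \cite{GMMP} lifts the foliations to two commuting quartic vector fields on \(\CC^3\). It exhibits first integrals for them of degrees six and nine, tied by relations of degree eighteen, and thus obtains a map from \(\PP^2\) to the quotient of \(E\times E\). A study of three pencils of curves shows that this map is birational. The formula for its inverse \(\Phi\) is then stated, and checking it is a further calculation.

In this article we prove Theorem~\ref{thm:main} by linear algebra. We write \(E\) once as the cubic \(abc=1\) in the plane \(a+b+c=0\), and once as the cubic \(m^3-n^3=1\), and we consider the equations
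\begin{equation}\label{eq:system}
ax=my-nz,\qquad by=mz-nx,\qquad cz=mx-ny.
\end{equation}
Solving them for \((x:y:z)\) gives the formula for \(\Phi\). Solving them for \((a:b:c:m:n)\) gives the inverse map, which turns the holomorphic differentials of the two cubics into two generators of Lins Neto's pencil. Beyond the definition of the foliations, we only use textbook properties of \(\wp\).

Several of the ingredients are known. The quotient of \(E\times E\) appears here as the cubic surface \(abc=m^3-n^3\), which is an instance of the construction of Fermat varieties from products by Shioda and Katsura \cite{SK}. Mapping a determinantal cubic surface to the plane, by reading a bilinear system in two ways, goes back to Grassmann and Clebsch; see \cite[Sect.~6]{beauville}, and \cite{BK}, where the Fermat surface is treated as an example. The two pencils of cubics and the triple cover of the plane that we will meet in Section~\ref{sec:fibers} are, in another notation, those of \cite[Sect.~2.2]{GMMP}. What we add is the particular system (\ref{eq:system}), in which the two factors of \(E\times E\) stand on opposite sides, and the derivation of the whole theorem from it.

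The proof occupies Section~\ref{sec:proof}. In Section~\ref{sec:comp} we discuss some special leaves, and observe that the argument is also valid in characteristic \(p>3\).

\section{The structure of the quotient map}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Note that \(s^2=-3\). For two functions \(f\) and \(g\) we write \([f,g]=f\,\dd g-g\,\dd f\), so that, for any function \(\tau\),
\begin{equation}\label{eq:scale}
[\tau f,\tau g]=\tau^2[f,g].
\end{equation}

\subsection{Two equations for the equianharmonic curve}\label{sec:curve}
Let \(E^*\) be the complement in \(E\) of the pole and the two zeros of \(\wp\). Recall that \((\wp,\wp')\) identifies \(E^*\) with the curve \(\zeta^2=4\xi^3+1\), \(\xi\neq0\), that \(\wp''=6\wp^2\), and that \(\wp(\omega u)=\omega\wp(u)\) and \(\wp'(\omega u)=\wp'(u)\). On \(X=E^*\times E^*\), set
\begin{gather*}
a=\frac{1-\wp'(u)}{2\wp(u)},\qquad b=\frac{1+\wp'(u)}{2\wp(u)},\qquad c=-\frac{1}{\wp(u)},\\
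m=\frac{\wp'(v)-s}{2s\wp(v)},\qquad n=\frac{\wp'(v)+s}{2s\wp(v)}.
\end{gather*}
These are projective changes of coordinates in the \((\xi,\zeta)\)-plane, with inverses
\begin{equation}\label{eq:back}
\wp(u)=\frac1{a+b},\quad \wp'(u)=\frac{b-a}{a+b},\quad
\wp(v)=\frac1{n-m},\quad \wp'(v)=s\,\frac{n+m}{n-m}.
\end{equation}
Both \(abc\) and \(m^3-n^3\) expand to \(((\wp')^2-1)/(4\wp^3)\), evaluated at \(u\) and at \(v\), respectively. We may therefore identify \(X\) with the surface in \(\CC^5\) given by
\begin{equation}\label{eq:X}
a+b+c=0,\qquad abc=1,\qquad m^3-n^3=1.
\end{equation}
The diagonal action of \(\omega\) multiplies all five coordinates by \(\omega^{-1}\). By (\ref{eq:scale}),
\begin{equation}\label{eq:dudv}
[a,b]=\frac{2\wp''(u)}{4\wp^2(u)}\,\dd u=3\,\dd u,\qquad
[n,m]=\frac{2s\wp''(v)}{4s^2\wp^2(v)}\,\dd v=-s\,\dd v.
\end{equation}

\subsection{The map \texorpdfstring{\(\Phi\)}{Phi} as a kernel}
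As a linear system in \((x,y,z)\), Eq.~(\ref{eq:system}) has the matrix
\begin{equation}\label{eq:det}
K=\begin{pmatrix} a&-m&n\\ n&b&-m\\ -m&n&c\end{pmatrix},\qquad
\det K=abc-(m^3-n^3)+mn(a+b+c).
\end{equation}

\begin{lemma}\label{lem:kernel}
At every point of \(X\), the matrix \(K\) has rank two, the rational map \(\Phi\) is regular, and \(\Phi=\ker K\).
\end{lemma}

\begin{proof}
The determinant vanishes by (\ref{eq:X}). The principal minors of order two are \(bc+mn\), \(ca+mn\) and \(ab+mn\). If they all vanished we would have \(a=b=c\), which contradicts (\ref{eq:X}). Hence the rank is two, and \(\ker K\) is a regular map \(X\to\PP^2\).

The kernel contains the cross product \((bc+mn,\ m^2-cn,\ n^2+bm)\) of the last two rows. We clear denominators with \(\delta=2s\wp(u)\wp(v)\):
\begin{align*}
\delta b&=s\wp(v)(1+\wp'(u)), & \delta m&=\wp(u)(\wp'(v)-s),\\
\delta c&=-2s\wp(v), & \delta n&=\wp(u)(\wp'(v)+s).
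\end{align*}
Since \(\wp'(v)^2=4\wp^3(v)+1\), this gives
\begin{align*}
\delta^2(bc+mn)&=6\wp^2(v)(1+\wp'(u))+\wp^2(u)(4\wp^3(v)+4),\\
\delta^2(m^2-cn)&=\wp^2(u)(4\wp^3(v)-2s\wp'(v)-2)+2\wp(u)\wp(v)(s\wp'(v)-3),\\
\delta^2(n^2+bm)&=\wp^2(u)(4\wp^3(v)+2s\wp'(v)-2)\\
&\qquad+\wp(u)\wp(v)(1+\wp'(u))(s\wp'(v)+3).
\end{align*}
The right-hand sides are, term by term, \(\Phi_1\), \(\Phi_2\) and \(\Phi_3\). They do not vanish identically, so \(\Phi\) and \(\ker K\) are the same rational map.
\end{proof}

\subsection{The fibers of \texorpdfstring{\(\Phi\)}{Phi}}\label{sec:fibers}
We now read (\ref{eq:system}) as a linear system in \((a,b,c,m,n)\). Consider the cubics
\begin{gather*}
A=y^3-z^3,\qquad B=z^3-x^3,\qquad C=x^3-y^3,\\
M=xy^2+yz^2+zx^2,\qquad N=x^2y+y^2z+z^2x.
\end{gather*}
We have \(My-Nz=xy^3-xz^3\). Permuting the variables cyclically, we see that these cubics solve the system:
\begin{equation}\label{eq:solution}
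Ax=My-Nz,\qquad By=Mz-Nx,\qquad Cz=Mx-Ny.
\end{equation}
The corresponding matrix \(K\) is thus singular. As \(A+B+C=0\), Eq.~(\ref{eq:det}) gives
\begin{equation}\label{eq:H}
M^3-N^3=ABC=H.
\end{equation}

\begin{lemma}\label{lem:fibers}
Over a point \((x:y:z)\) at which \((M,N)\neq(0,0)\), the fiber of \(\Phi\colon X\to\PP^2\) consists of the points
\begin{equation}\label{eq:fiber}
(a,b,c,m,n)=\tau\,(A,B,C,M,N),\qquad \tau^3H=1.
\end{equation}
\end{lemma}

\begin{proof}
These points lie in \(X\) by (\ref{eq:H}), and in the fiber by (\ref{eq:solution}). Conversely, take a point of \(X\) that satisfies (\ref{eq:system}). Multiplying the three equations by \(yz\), \(zx\) and \(xy\), and adding, we get
\[mN-nM=xyz(a+b+c)=0.\]
So \((m,n)=\tau(M,N)\) for some \(\tau\). Comparing (\ref{eq:system}) with (\ref{eq:solution}),
\[(a-\tau A)x=(b-\tau B)y=(c-\tau C)z=0.\]
At least two of \(x\), \(y\), \(z\) are nonzero, for otherwise \(M=N=0\). Thus two of the three differences vanish, and so does the third, their sum being zero. Finally, \(\tau^3H=abc=1\).
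\end{proof}

Let \(U=\PP^2\setminus\{H=0\}\), and let \(V\subset X\) be its preimage. By (\ref{eq:H}), the lemma applies to every point of \(U\). Over each of the standard affine charts of \(\PP^2\), Eq.~(\ref{eq:fiber}) is then an isomorphism from the surface \(\tau^3H=1\) to \(V\), whose inverse is given by \(\Phi\) and \(\tau=a/A\). It turns the action of \(\omega\) into \(\tau\mapsto\omega^{-1}\tau\). Hence, \emph{\(\Phi\colon V\to U\) is an unramified triple cover, which identifies \(U\) with \(V/\langle\omega\rangle\).} This proves the first item of Theorem~\ref{thm:main}.

\subsection{The foliations and their leaves}\label{sec:fol}
Let us write Lins Neto's forms in terms of the five cubics. From \(A+B=-C\),
\[[A,B]=3A(z^2\dd z-x^2\dd x)-3B(y^2\dd y-z^2\dd z)=-3(Ax^2\dd x+By^2\dd y+Cz^2\dd z).\]
From (\ref{eq:solution}), the coefficient of \(\dd x\) in \([N,M]\) is
\begin{align*}
N(y^2+2xz)-M(z^2+2xy)&=y(Mx-Cz)-z(By+Nx)-2x(My-Nz)\\
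&=-(B+C)yz-x(My-Nz)=A(yz-x^2),
\end{align*}
and those of \(\dd y\) and \(\dd z\) follow by cyclic permutation. Comparing with (\ref{eq:form}), we find that
\[\Omega_\alpha=[N,M]+\tfrac13(\alpha-1)[A,B].\]
Pull this back to \(V\), over any of the three charts. By (\ref{eq:fiber}), (\ref{eq:scale}) and (\ref{eq:dudv}),
\begin{equation}\label{eq:pullback}
\tau^2\,\Phi^*\Omega_\alpha=[n,m]+\tfrac13(\alpha-1)[a,b]=(\alpha-1)\,\dd u-s\,\dd v.
\end{equation}
The last form annihilates \(\partial/\partial u+\lambda\,\partial/\partial v\) exactly when \(\alpha=s\lambda+1\). This proves the second item.

Since the nine lines are invariant, every other leaf of \(\F^4_\alpha\) lies in \(U\). As \(\Phi\colon V\to U\) is a covering, such a leaf is the image of a leaf of the linear foliation of \(V\). The latter is contained in a line \(t\mapsto(t,\lambda t+v_0)\). The complement of \(V\) in \(E\times E\) is algebraic, so this line lies in \(V\) for all \(t\) outside a closed discrete set \(S\subset\CC\). Since \(\CC\setminus S\) is connected, its image is exactly that leaf of \(V\). Thus \(t\mapsto\Phi(t,\lambda t+v_0)\) maps \(\CC\setminus S\) onto the given leaf of \(\F^4_\alpha\). Having meromorphic coordinates, it extends to a holomorphic map \(\CC\to\PP^2\). This finishes the proof of Theorem~\ref{thm:main}.\qed

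\section{Special leaves and positive characteristic}\label{sec:comp}

\subsection{The special leaves}
The next two remarks delimit the third item of Theorem~\ref{thm:main}. They play no role in its proof.

\begin{remark}\label{rem:lines}
If the line \(t\mapsto(t,\lambda t+v_0)\) misses \(V\), then \(\Phi\) is constant along it. Indeed, if it meets \(X\), then by Lemma~\ref{lem:fibers} it is mapped into \(\{M=N=0\}\). This set is finite, because it lies in \(\{H=0\}\) and \(M\) vanishes identically on none of the nine lines. If it misses \(X\), then \(\lambda=0\) and \(v_0\) is a zero or a pole of \(\wp\), and \(\Phi\) takes along it the value \((2:-s\wp'(v_0)-1:s\wp'(v_0)-1)\) or \((1:1:1)\), respectively.

In particular, none of the nine lines is parametrized as in the theorem. They come instead from blowing up the nine fixed points of \(\omega\) (cf.~\cite[Prop.~3.1]{RU}). For instance, the leading terms of the \(\Phi_i\) show that \(\Phi(t,\lambda t)\to(1:1:s\lambda+1)\) as \(t\to0\), so that the directions at the origin sweep the line \(x=y\).
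\end{remark}

\begin{remark}
The three expressions \(\Phi_i\) vanish together at the points of \(X\) where the last two rows of \(K\) are proportional. By Lemma~\ref{lem:kernel}, the map \(\Phi\) is still regular there, and its value is the cross product of another pair of rows. This concerns a whole leaf only when \(\alpha=2\). Indeed, changing \(v\) into \(-v\) transposes \(K\), so these are the points for which \(\Phi(u,-v)\) lies on the line \(x=0\). By (\ref{eq:form}), this line is invariant only for \(\alpha=0\), and changing the sign of \(v\) replaces \(\alpha\) by \(2-\alpha\).
\end{remark}

\subsection{The model in positive characteristic}
Let \(k\) be an algebraically closed field of characteristic \(p>3\), and let \(E\) be the elliptic curve \(\zeta^2=4\xi^3+1\) over \(k\). In Section~\ref{sec:curve}, replace \(\wp\) and \(\wp'\) by \(\xi\) and \(\zeta\), and replace \(\dd u\) and \(\dd v\) by the forms \(\dd\xi/\zeta=\dd\zeta/(6\xi^2)\) of the two factors. All the identities of Section~\ref{sec:proof} have coefficients in \(\ZZ[\omega,1/6]\). Since \(p\neq3\), the equality \(a=b=c\) still contradicts (\ref{eq:X}), and the cover \(\tau^3H=1\) is \'etale. The argument up to Eq.~(\ref{eq:pullback}) is therefore unchanged, and the first two items of Theorem~\ref{thm:main} hold over \(k\). This recovers the birational model of \cite[Thm.~6.7]{GMMP}.

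\end{document}
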